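\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\wREA}{\mathrm{wREA}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\down}{{\downarrow}^B}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\Sv}{\mathcal S}

\begin{document}

\title{On the fixed point theorems of Tarski and Pataraia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curi's predicative version of Tarski's fixed point theorem is extended from set-presented complete lattices to arbitrary large directed complete partial orders with a least element, for accessible monotone maps. For bounded maps on set-presented orders, the exact set existence principle required is determined. A sheaf model shows that W-types do not suffice, even for a countable inductive definition.
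\end{abstract}

\maketitle

\section*{Introduction}

According to Tarski's theorem, a monotone map on a complete lattice has a least fixed point. Pataraia \cite{Pa,Es} showed that, even with intuitionistic logic, a least element and joins of directed subsets are enough. Both proofs are impredicative. Tarski takes the meet of all pre-fixed points, and Pataraia takes the join of all monotone inflationary maps on a suitable part of the order. In the constructive set theory CZF, where the orders of interest are classes, neither collection is available as a set.

Curi \cite{Cu15} found a predicative form of Tarski's theorem. He proved, in CZF with the weak regular extension axiom wREA, that a monotone map on a set-presented complete lattice has a least fixed point if it is induced by a bounded abstract inductive definition. He later treated coinductive definitions, and larger structures such as the class of all sets \cite{Cu18}. Ray \cite{Ray} carried the theorem over to type theory, using a quotient inductive type. In a related line of work, Pitts and Steenkamp \cite{PS} and van den Berg \cite{Be} construct initial algebras by constructive transfinite iteration in cocomplete categories. For ordered classes, all these results assume joins of arbitrary subsets. The case of directed complete partial orders (dcpo's) is left for future work in \cite{Cu15} and in \cite{Ray}; see also the question raised by de Jong and Escard\'o \cite{JE}.

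Our main result (Theorem \ref{main}) is that, in CZF + wREA,
\begin{quote}
\emph{every accessible monotone map on a large dcpo with a least element has a least fixed point.}
\end{quote}
A map is accessible if it preserves the joins of all sufficiently directed subsets, and the maps of Curi's theorem are accessible. The dcpo is not assumed to have a presentation, or even a generating set. The theorem also applies to commuting families of maps, and comes with an induction principle. For orders with all joins it is essentially an order-theoretic case of the theorems of \cite{PS,Be}. What is new is an iteration that uses directed joins only. We obtain it by combining Aczel's device of iterating along arbitrary sets \cite{A82} with Pataraia's observation that two monotone inflationary maps lie below their composite.

It is natural to ask next whether wREA, which has the character of a weak choice principle, is needed. For bounded maps on set-presented dcpo's, a setting that still includes Curi's, we show that the fixed point theorem is \emph{equivalent} to the assertion that a set of rules inductively defines a set (Theorem \ref{equivalence}). One would like to go further, and derive it from the existence of W-types alone. We prove that this is impossible (Theorem \ref{underivable}):
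\begin{quote}
\emph{CZF with W-types and the functional regular extension axiom does not prove that every countable inductive definition has a least fixed point.}
\end{quote}
Curi's theorem remains underivable if relativized dependent choice is added. By contrast, W-types do suffice in the presence of the axiom of multiple choice, as van den Berg and Moerdijk showed \cite{BM14}.

After the preliminaries of Section \ref{cst}, the underivability result is proved in Section \ref{model}, by forcing over topological spaces equipped with an ordinal grading. Sections \ref{iterations} and \ref{fixed}, on directed iterations and on the fixed point theorem, can be read independently of that construction.

\section{Constructive set theory}\label{cst}

We refer to \cite{AR} for CZF and for the use of classes in it. The logic is intuitionistic. The axioms are Extensionality, Pair, Union, Infinity, Set Induction, Separation for restricted formulae, and the following two schemes, in which $\mathbb B(x\in a,y\in b)\phi$ abbreviates $(\forall x\in a)(\exists y\in b)\phi\wedge(\forall y\in b)(\exists x\in a)\phi$.
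\begin{itemize}
\item[] Strong Collection: $(\forall x\in a)\exists y\,\phi\to\exists b\,\mathbb B(x\in a,y\in b)\phi$.
\item[] Subset Collection:
\[
\exists c\,\forall u\,\big((\forall x\in a)(\exists y\in b)\phi(x,y,u)\to(\exists d\in c)\,\mathbb B(x\in a,y\in d)\phi(x,y,u)\big).
\]
\end{itemize}
Subset Collection implies Exponentiation. We write $\CZF^-$ for CZF without Subset Collection, and Sep for the full Separation scheme. In $\CZF^-$ one has definitions by recursion on $\mathbb N$ and on $\in$, and the finite sequences from a set $\Lambda$ form a set $\Lambda^{<\omega}$. The empty sequence is $\varepsilon$, and concatenation is written by juxtaposition.

An \emph{inductive definition} is a class $\Phi$ of pairs $(b,W)$, read as rules with conclusion $b$ and set of premises $W$. For a class $Y$ put
\[
\Phi[Y]=\{b\mid\exists W\,((b,W)\in\Phi\wedge W\subseteq Y)\}.
\]

\begin{thm}[$\CZF^-$; \cite{AR}]\label{cid}
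For every inductive definition $\Phi$ there is a least class $I(\Phi)$ with $\Phi[I(\Phi)]\subseteq I(\Phi)$. It satisfies $\Phi[I(\Phi)]=I(\Phi)$.
\end{thm}

A transitive inhabited set $\rho$ is \emph{weakly regular} if the following holds for every $a\in\rho$:
\begin{equation}\label{regular}
\begin{array}{l}
\text{for every set $R\subseteq a\times\rho$ with domain $a$, there is $\gamma\in\rho$}\\
\text{such that $(\forall z\in a)(\exists\beta\in\gamma)\,(z,\beta)\in R$.}
\end{array}
\end{equation}
It is \emph{functionally regular} if $\ran g\in\rho$ for every function $g:a\to\rho$ with $a\in\rho$. The axioms wREA and fREA say that every set is included in a weakly regular, respectively functionally regular, set (cf.\ \cite{RL}). Given a set $A$, consider the operators
\begin{equation}\label{operators}
\begin{aligned}
X&\mapsto\{(i,g)\mid \exists a\,((i,a)\in A\wedge g:a\to X)\},\\
X&\mapsto\{\ran g\mid(\exists a\in A)\ g:a\to X\}.
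\end{aligned}
\end{equation}
Let $W(A)$ and $H(A)$ be the least classes closed under them. The axiom WS says that the \emph{W-type} $W(A)$ is always a set. If $H(A)$ is always a set, then fREA holds. Indeed, $H(A)$ is transitive, it includes $A$ when $A$ is transitive, and it contains the range of any function from one of its members into it, since that member is an image of a member of $A$.

We shall also consider the principle
\begin{itemize}
\item[] SID: if $\Phi$ is a set, then $I(\Phi)$ is a set.
\end{itemize}
The system CZF + wREA, a subtheory of ZFC, proves SID, and proves that $W(A)$ and $H(A)$ are sets \cite{A86,AR}. Finally, relativized dependent choice, RDC, is the following scheme: if $\phi(x_0)$ and $\forall x(\phi(x)\to\exists y(\phi(y)\wedge\psi(x,y)))$, then there is a function $g$ on $\mathbb N$ with $g(0)=x_0$ and $\phi(g(n))\wedge\psi(g(n),g(n+1))$ for all $n$.

A (large) \emph{$\bigvee$-semilattice} is a partially ordered class in which all subsets have joins. A (large) \emph{dcpo} is one in which all directed subsets have joins; directed sets are inhabited by definition. A dcpo is \emph{pointed} if it has a least element $\bot$.

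We recall the theorem to be extended. A $\bigvee$-semilattice $L$ is \emph{set-generated} by a subset $B$ if, for each $x\in L$, the class $\down x=\{b\in B\mid b\le x\}$ is a set with join $x$. It is \emph{set-presented} if moreover there is a function $C:B\to\Pow(\Pow(B))$ such that $b\le\bigvee Y\leftrightarrow(\exists W\in C(b))\,W\subseteq Y$ for all $b\in B$ and $Y\in\Pow(B)$. A \emph{bounded abstract inductive definition} is a class $\Phi\subseteq B\times L$ such that each class $\{b\mid(b,a)\in\Phi\}$ is a set, and such that, for some set $\alpha$, $\down a$ is an image of a member of $\alpha$ whenever $(b,a)\in\Phi$. It induces the monotone map
\[
\Gamma_\Phi(x)=\bigvee\{b\in B\mid\exists a\,((b,a)\in\Phi\wedge a\le x)\}.
\]

\begin{thm}[$\CZF+\wREA$; Curi \cite{Cu15}]\label{curi}
If $\Phi$ is a bounded abstract inductive definition on a set-presented $\bigvee$-semilattice, then $\Gamma_\Phi$ has a least fixed point.
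\end{thm}

\section{Graded spaces and constructive set theory}\label{model}

For sets $\Lambda$ and $P\subseteq\Lambda^{<\omega}$, define a monotone map on $\Pow(\Lambda^{<\omega})$ by
\[
\Gamma_P(X)=P\cup\{s\in\Lambda^{<\omega}\mid(\forall\xi\in\Lambda)\ s\xi\in X\}.
\]
It is given by a set of rules, so Theorem \ref{curi} applies to it. For $\Lambda=\mathbb N$ these rules form a subset of a countable set. They are the rules that generate the covers of formal Baire space (see \cite{BM12}).

\begin{thm}\label{underivable}
Assume that ZFC is consistent.
\begin{enumerate}
\item CZF + WS + fREA does not prove that $\Gamma_P$ has a least fixed point for every $P\subseteq\mathbb N^{<\omega}$.
\item CZF + WS + fREA + RDC does not prove that $\Gamma_P$ has a least fixed point for every $\Lambda$ and every $P\subseteq\Lambda^{<\omega}$.
\end{enumerate}
In particular, neither system proves Theorem \ref{curi}.
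\end{thm}

The proof occupies this section, throughout which we work in ZFC with the continuum hypothesis. We take $\kappa=\omega$ for (1) and $\kappa=\omega_1$ for (2). In both cases $\kappa$ is regular and $\kappa^{<\kappa}=\kappa$.

We use a forcing interpretation of the usual kind (cf.\ \cite{Ga,BM12}). As our site is a proper class, the axioms will be verified directly. The site has two special features. The empty space is \emph{not} covered by the empty family, and this will give WS and fREA. The spaces carry an ordinal grading, and this will give a descending proper class of fixed points of $\Gamma_P$.

By a \emph{space} we mean a topological space in which every intersection of fewer than $\kappa$ open sets is open. A subset $K$ of a space is \emph{thin} if there is a family of at most $\kappa$ subsets of $K$ such that every relatively open subset of $K$ is a union of some of them. Thinness is preserved by subsets, continuous images, binary products, and unions of at most $\kappa$ sets. A thin set meets at most $\kappa$ members of any disjoint family of open sets.

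A \emph{graded space} is a space with a function $w$ from its thin subsets to the ordinals such that
\[
w\Big(\bigcup_{i\in I}K_i\Big)=\sup_{i\in I}w(K_i)\qquad\text{whenever }|I|\le\kappa.
\]
In particular $w$ is monotone and $w(\emptyset)=0$. A \emph{map} of graded spaces is a continuous function $f$ with $w(f[K])\le w(K)$ for all thin $K$. Subspaces carry the restricted grading.

The one-point space with zero grading is terminal. Every set-indexed family of maps with a common codomain has a fibre product. It is the set-theoretic one, with the coarsest space topology making the projections $\mathrm{pr}_i$ continuous, and with $w(K)=\sup_i w(\mathrm{pr}_i[K])$. For two factors this topology is induced by the ordinary product topology. The topological sum of graded spaces $Y_i$, with $w(K)=\sup_i w(K\cap Y_i)$, is their coproduct, since a thin set meets at most $\kappa$ summands. For the same reason, a graded space that is partitioned into open subspaces is their coproduct.

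Topological spaces have weak dependent products \cite{CR}. We need the same fact with gradings.

\begin{lem}\label{weakproduct}
Let $\pi:Z\to X$ and $e:E\to Z$ be maps. There are a map $\tau:W\to X$ and a map $\ev:W\times_XZ\to E$ over $Z$ with the following property. For every map $g:Y\to X$ and every map $h:Y\times_XZ\to E$ over $Z$, there is a map $\hat h:Y\to W$ over $X$ with $\ev(\hat h(y),z)=h(y,z)$.
\end{lem}

\begin{proof}
Let $O$ and $G$ range over the open sets of $Z$ and $E$ respectively. The points of $W$ are the triples $(x,\sigma,U)$, where $x\in X$, $\sigma:\pi^{-1}(x)\to E$ is a function with $e\sigma(z)=z$, and $U$ is a set of pairs $(O,G)$, such that
\[
\sigma(z)\in G\iff\exists O\,(z\in O\wedge(O,G)\in U)
\]
for all $G$ and all $z\in\pi^{-1}(x)$. Put $\tau(x,\sigma,U)=x$ and $\ev((x,\sigma,U),z)=\sigma(z)$. Give $W$ the coarsest space topology for which $\tau$ is continuous and the sets $[O,G]=\{(x,\sigma,U)\mid(O,G)\in U\}$ are open. Then $\ev$ is continuous, as $\ev^{-1}[G]=\bigcup_O[O,G]\times_XO$.

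Call an ordinal $\gamma$ \emph{good} for a thin set $K\subseteq W$ if $w(\tau[K])\le\gamma$ and
\[
w(\ev[L])\le\max(\gamma,w(\mathrm{pr}_2[L]))\quad\text{for every thin }L\subseteq K\times_XZ.
\]
The good ordinals form a non-empty final segment; let $w(K)$ be the least of them. An ordinal is good for a union of at most $\kappa$ thin sets $K_i$ if and only if it is good for each $K_i$, as one sees by writing $L$ as the union of the sets $L\cap(K_i\times_XZ)$. So $w$ is a grading, and $\tau$ is a map. Taking $K=\mathrm{pr}_1[L]$ shows that $\ev$ is a map.

Given $g$ and $h$, put $\hat h(y)=(g(y),h(y,\cdot),U_y)$, where $(O,G)\in U_y$ if $h[N\times_XO]\subseteq G$ for some open $N\ni y$. This triple is in $W$ because $h$ is continuous. The sets $\hat h^{-1}[O,G]$ are open, so $\hat h$ is continuous. It remains to see that $w(K)$ is good for $\hat h[K]$ when $K\subseteq Y$ is thin. First, $w(g[K])\le w(K)$. Next, if $L\subseteq\hat h[K]\times_XZ$ is thin, then so is
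\[
L'=\{(y,z)\in K\times\mathrm{pr}_2[L]\mid(\hat h(y),z)\in L\},
\]
and $w(\ev[L])=w(h[L'])\le w(L')\le\max(w(K),w(\mathrm{pr}_2[L]))$.
\end{proof}

A \emph{cover} of $Y$ is a family of pairwise disjoint open subspaces with union $Y$, indexed by a \emph{non-empty} set. Its members may be empty. Covers are stable under pullback and composition, and `locally' will mean `on each member of some cover'. A \emph{sieve} on $X$ is a class of maps into $X$ that is closed under precomposition and contains every map that locally belongs to it. The empty class is a sieve. So is the class $\langle e\rangle$ of maps that factor through a given $e:E\to X$. Sieves of these two kinds are called \emph{small}.

\begin{lem}\label{sieves}
The following operations take small sieves to small sieves.
\begin{enumerate}
\item Pullback, $f^*\Sv=\{g\mid fg\in\Sv\}$, and set-indexed intersection.
\item For a set-indexed family of maps $\pi_j:Z_j\to X$ and sieves $\Sv_j$ on $Z_j$, forming the class $\bigvee_j\exists_{\pi_j}\Sv_j$ of maps that are locally of the form $\pi_jm$, for some $j$ and some $m\in\Sv_j$.
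\item For $\pi:Z\to X$ and $\Sv$ on $Z$, forming the class $\forall_\pi\Sv$ of maps $Y\to X$ for which the projection $Y\times_XZ\to Z$ is in $\Sv$.
\item Implication, $\Sv\Rightarrow\Sv'=\{f\mid\forall g\,(fg\in\Sv\to fg\in\Sv')\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If one of the sieves involved is empty, so is the result. Otherwise take a fibre product. (2) If all $\Sv_j$ are empty, so is the result. Otherwise it is generated by the map out of the coproduct with components $\pi_je_j$, for those $j$ with $\Sv_j=\langle e_j\rangle$. (3) We have $\forall_\pi\emptyset=\emptyset$, and $\forall_\pi\langle e\rangle=\langle\tau\rangle$ with $\tau$ as in Lemma \ref{weakproduct}. (4) The result is $\langle\mathrm{id}\rangle$ if $\Sv$ is empty, and $\forall_ee^*\Sv'$ if $\Sv=\langle e\rangle$.
\end{proof}

Names and elements are defined by simultaneous recursion. A \emph{name over $X$} is a set of pairs $(\pi,y)$, where $\pi:Z\to X$ is a map and $y$ is an element over $Z$. An \emph{element over $Y$} is a pair $x=(a,g)$, where $g:Y\to X$ is a map and $a$ is a name over $X$. The \emph{height} of $x$ is the least ordinal above the heights of the elements occurring in $a$. The restriction of $x$ along $f:Y'\to Y$ is $xf=(a,gf)$. We leave restrictions along evident maps implicit.

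Each $j=(\pi:Z\to X,y)\in a$ determines a \emph{branch} $(\pi_j:Z_j\to Y,\,x_j)$ of $x$, where $Z_j=Y\times_XZ$, $\pi_j=\mathrm{pr}_1$ and $x_j=y\,\mathrm{pr}_2$. Up to isomorphism, the branches of $xf$ are the pullbacks of those of $x$. Also, every set of pairs $(\pi_j:Z_j\to Y,x_j)$, with $x_j$ over $Z_j$, is up to isomorphism the set of branches of an element over $Y$: take $g=\mathrm{id}$. For $x,y$ over $Y$, define:
\begin{itemize}
\item $Y\Vdash y\in x$ if, for each member $Y'$ of some cover of $Y$, there are a branch $(\pi_j,x_j)$ of $x$ and a map $h:Y'\to Z_j$ over $Y$ with $Y'\Vdash y=x_jh$;
\item $Y\Vdash x=y$ if $Z_j\Vdash x_j\in y$ for every branch $(\pi_j,x_j)$ of $x$, and the same holds with $x$ and $y$ interchanged.
\end{itemize}
Each instance depends on a set of instances with a smaller natural sum of heights, so this is a legitimate recursion in ZFC. Compound formulae are treated by the Kripke--Joyal clauses. Thus $\bot$ is never forced, $\vee$ and $\exists$ are witnessed locally, and $\to$ and $\forall$ refer to all maps into $Y$.

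For a formula $\phi$ with parameters over $Y$, let $\tv\phi$ be the class of maps $Z\to Y$ along which $Z\Vdash\phi$. If $(\pi'_l,y_l)$ are the branches of $y$, the atomic clauses give
\[
\tv{y\in x}=\bigvee_j\exists_{\pi_j}\tv{y=x_j},\qquad
\tv{x=y}=\bigcap_j\forall_{\pi_j}\tv{x_j\in y}\cap\bigcap_l\forall_{\pi'_l}\tv{y_l\in x}.
\]
By induction on heights and Lemma \ref{sieves}, these are small sieves. Hence every $\tv\phi$ is a sieve, and forcing is sound for intuitionistic logic.

The axioms of equality are forced too. Symmetry is clear. Reflexivity, together with $Z_j\Vdash x_j\in x$, follows by induction on height. For transitivity, assume that $x=y$ and $y=z$ are forced, and use induction on the height of $y$. Locally on $Z_j$ we have $x_j=y_lh$, and locally again $y_lh=z_mh'$. So $Z_j\Vdash x_j\in z$, and the other half is symmetric. Substitutivity in $\in$ follows from transitivity and the two clauses. As a consequence,
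\begin{equation}\label{bounded}
\tv{(\forall v\in x)\phi(v)}=\bigcap_j\forall_{\pi_j}\tv{\phi(x_j)},\qquad
\tv{(\exists v\in x)\phi(v)}=\bigvee_j\exists_{\pi_j}\tv{\phi(x_j)}.
\end{equation}
By Lemma \ref{sieves}, \emph{$\tv\phi$ is therefore small for every restricted formula $\phi$}.

For a set $u$, let $\check u$ be the element over the terminal space with branches $(\mathrm{id},\check v)$, $v\in u$. Since covers are non-empty, $\in$-induction and \eqref{bounded} show that, for restricted $\phi$ and any $Y$, we have $Y\Vdash\phi(\check u_1,\dots,\check u_n)$ if and only if $\phi(u_1,\dots,u_n)$ is true. In particular, $\check\omega$ is forced to be the set of natural numbers, and $(\kappa^{<\omega})\check{\ }$ to be the set of finite sequences from $\check\kappa$.

\begin{prop}\label{czf}
The axioms of CZF are forced. If $\kappa=\omega_1$, so is RDC.
\end{prop}

\begin{proof}
Extensionality follows from \eqref{bounded}, and Set Induction follows from \eqref{bounded} by induction on height. Infinity is witnessed by $\check\omega$. The pair of $x$ and $y$ has branches $(\mathrm{id},x)$ and $(\mathrm{id},y)$. The union of $x$ has branches $(\pi_j\pi_{jl},x_{jl})$, where $(\pi_{jl},x_{jl})$ are the branches of $x_j$.

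\emph{Restricted Separation.} Discard the branches $j$ of $x$ for which $\tv{\phi(x_j)}$ is empty. For the others write $\tv{\phi(x_j)}=\langle e_j\rangle$. The element with branches $(\pi_je_j,x_je_j)$ is forced to be $\{v\in x\mid\phi(v)\}$, because $\phi(x_jm)$ is forced exactly when $m$ factors through $e_j$.

\emph{Strong Collection.} Assume $Y\Vdash(\forall v\in x)\exists v'\phi(v,v')$. For each branch $j$ choose a cover $(Z_{ji})_i$ of $Z_j$ and elements $y_{ji}$ with $Z_{ji}\Vdash\phi(x_j,y_{ji})$. By \eqref{bounded}, the element with branches $(Z_{ji}\to Y,y_{ji})$ is as required.

\emph{Subset Collection.} Let $x,y$ be elements over $X$, with branches $(Z_j\to X,x_j)_{j\in J}$ and $(T_l\to X,y_l)_{l\in J'}$. Put $Z=\coprod_jZ_j$. For each $R\subseteq J\times J'$, apply Lemma \ref{weakproduct} to the maps
\[
E_R=\coprod_{(j,l)\in R}Z_j\times_XT_l\longrightarrow Z\longrightarrow X,
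\]
obtaining $W_R\to X$ and $\ev$. For $(j,l)\in R$, let $W_{R,j,l}\subseteq W_R\times_XZ$ be the preimage under $\ev$ of the summand $(j,l)$. It maps to $W_R$, and through $\ev$ to $T_l$. Let $d_R$ be the element over $W_R$ with branches $(W_{R,j,l}\to W_R,\,y_l)$, $(j,l)\in R$. Let $c$ be the element over $X$ with branches $(W_R\to X,d_R)$, $R\subseteq J\times J'$.

Now let $Y\to X$ be a map, let $u$ be an element over $Y$, and assume $Y\Vdash(\forall v\in x)(\exists v'\in y)\phi(v,v',u)$. By \eqref{bounded}, each $Y\times_XZ_j$ has a cover whose members admit maps $t$ over $X$ into some $T_l$, and force $\phi(x_j,y_lt,u)$. Merge the members with the same $l$. This gives a relation $R$, covers $(Y_{jl})_{l:(j,l)\in R}$ of the spaces $Y\times_XZ_j$, and maps $t_{jl}:Y_{jl}\to T_l$ over $X$, with
\[
Y_{jl}\Vdash\phi(x_j,y_lt_{jl},u).
\]
The maps $(\mathrm{pr}_2,t_{jl})$ combine to a map $h:Y\times_XZ\to E_R$ over $Z$. Put $d=d_R\hat h$. Then $Y\Vdash d\in c$, and the branches of $d$ are, up to isomorphism, the pairs $(Y_{jl}\to Y,y_lt_{jl})$. So $Y\Vdash\mathbb B(v\in x,v'\in d)\phi(v,v',u)$, by \eqref{bounded}.

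\emph{RDC.} Let $\kappa=\omega_1$, and let $Y$ force the hypotheses of RDC. By recursion on $n$, choose covers $(Y_i)_{i\in I_n}$ of $Y$, elements $x_i$ with $Y_i\Vdash\phi(x_i)$, and surjections $I_{n+1}\to I_n$, as follows. Start from the trivial cover and the given initial element. Let the indices $k$ above $i\in I_n$ index a cover of $Y_i$ with $Y_k\Vdash\phi(x_k)\wedge\psi(x_i,x_k)$. For each thread $(i_n)_n$ in the inverse limit of the $I_n$, the set $\bigcap_nY_{i_n}$ is open. These sets form a cover of $Y$. Over such a set, the element with branches $(\mathrm{id},\langle\check n,x_{i_n}\rangle)$, $n\in\omega$, is the required function. Here $\langle\cdot,\cdot\rangle$ is the internal ordered pair.
\end{proof}

For an element $x$, define the set $x^\circ=\{x_j^\circ\mid j\text{ a branch of }x\}$. It is unchanged by restriction, and $\check u^\circ=u$.

\begin{lem}\label{truth}
For any formula $\phi$, if $Y\Vdash\phi(x_1,\dots,x_n)$, then $\phi(x_1^\circ,\dots,x_n^\circ)$ is true.
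\end{lem}

\begin{proof}
The only map into the empty space $0$ is the identity, and a cover of $0$ is a non-empty family of copies of $0$. So at $0$ the forcing clauses are the clauses of classical truth. Induction on heights, and then on $\phi$, shows that $0\Vdash\phi(x_1,\dots,x_n)$ if and only if $\phi(x_1^\circ,\dots,x_n^\circ)$. Now restrict along $0\to Y$.
\end{proof}

\begin{prop}\label{ws}
It is forced that $W(A)$ and $H(A)$ are sets for every $A$. Hence WS and fREA are forced.
\end{prop}

\begin{proof}
Let $\Delta$ be either of the operators \eqref{operators}, and $I_A$ the least class closed under it. Reason first in CZF. The operator $\Delta$ is monotone and takes sets to sets. So the recursion $\Delta^\alpha=\bigcup_{\beta\in\alpha}\Delta(\Delta^\beta)$ defines subsets of $I_A$. Every $x\in I_A$ is in $\Delta(X)$ for some set $X\subseteq I_A\cap\TC(x)$, where $\TC(x)$ is the least transitive set including $x$: take $X=\ran g$ in \eqref{operators}. Therefore
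\begin{equation}\label{stage}
x\in I_A\ \wedge\ I_A\cap\TC(x)\subseteq\Delta^\beta\ \wedge\ \beta\in\alpha\ \to\ x\in\Delta^\alpha.
\end{equation}

Fix an element $A$ over $Y$. We show by induction on the ordinal $\gamma$ that, for all $Z\to Y$ and all $x$ over $Z$,
\[
\text{if $Z\Vdash x\in I_A$ and $x^\circ$ has rank less than $\gamma$, then $Z\Vdash x\in\Delta^{\check\gamma}$.}
\]
Let $\delta<\gamma$ be the rank of $x^\circ$. Suppose $Z'\to Z$ and $Z'\Vdash y\in I_A\cap\TC(x)$. By Lemma \ref{truth}, $y^\circ\in\TC(x^\circ)$, so $y^\circ$ has rank less than $\delta$. The inductive hypothesis gives $Z'\Vdash y\in\Delta^{\check\delta}$. Thus $Z\Vdash I_A\cap\TC(x)\subseteq\Delta^{\check\delta}$, and \eqref{stage} completes the induction.

In ZFC, the class $I_{A^\circ}$ is a set. Let $\gamma$ be its rank. If $Z\Vdash x\in I_A$, then $x^\circ\in I_{A^\circ}$ by Lemma \ref{truth}, and so $Z\Vdash x\in\Delta^{\check\gamma}$. Hence $Y\Vdash I_A=\Delta^{\check\gamma}$.
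\end{proof}

\begin{proof}[Proof of Theorem \ref{underivable}]
Put $S=\kappa^{<\omega}$. Let $Q$ be the set of well-founded trees $t\subseteq S$, the empty tree included, and let $Q_s=\{t\in Q\mid s\notin t\}$. Give $Q$ the coarsest space topology in which every $Q_s$ is clopen, and the zero grading. Since $\kappa^{<\kappa}=\kappa$, this topology has a base of size $\kappa$, so every subset of $Q$ is thin. Define ranks by
\[
r_t(s)=0\ \text{ if }s\notin t,\qquad r_t(s)=\sup_{\xi<\kappa}(r_t(s\xi)+1)\ \text{ if }s\in t.
\]
All ranks are below $\kappa^+$, and the ranks $r_t(\varepsilon)$, $t\in Q$, are unbounded in $\kappa^+$.

Take $\Lambda=\check\kappa$, and let $P$ be the element over $Q$ with branches $(Q_s\hookrightarrow Q,\check s)$, $s\in S$. By Propositions \ref{czf} and \ref{ws}, it is enough to show that $Q$ does not force $\Gamma_P$ to have a least fixed point.

We first construct a fixed point $X_\lambda$ for each ordinal $\lambda$. For $K\subseteq Q$ and $s\in S$, put
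\[
w_{\lambda,s}(K)=\begin{cases}0&\text{if }\sup_{t\in K}r_t(s)<\kappa^+,\\ \lambda&\text{otherwise.}\end{cases}
\]
As $\kappa^+$ is regular, this is a grading, and
\begin{equation}\label{grades}
w_{\lambda,s}(Q_s)=0,\qquad w_{\lambda,s}(K)=\sup_{\xi<\kappa}w_{\lambda,s\xi}(K).
\end{equation}
Let $Q_{\lambda,s}$ be $Q$ with this grading. Let $X_\lambda$ have the branches $(Q_{\lambda,s}\to Q,\check s)$, $s\in S$, each map being the identity on points. Then a map $f:Z\to Q$ is in $\tv{\check s\in X_\lambda}$ if and only if it factors through $Q_{\lambda,s}$, that is,
\begin{equation}\label{member}
w_{\lambda,s}(f[K])\le w(K)\quad\text{for all thin }K\subseteq Z.
\end{equation}
By \eqref{grades}, $Q$ forces $P\subseteq X_\lambda$, and also $\check s\in X_\lambda\leftrightarrow(\forall\xi\in\check\kappa)\,\check s\xi\in X_\lambda$ for every $s\in S$. So $Q\Vdash\Gamma_P(X_\lambda)=X_\lambda$.

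Suppose now that $Q$ forces the existence of a least fixed point. This is witnessed on a cover, which has at most $\kappa$ non-empty members. So there are an open $Y\subseteq Q$ with $\sup_{t\in Y}r_t(\varepsilon)=\kappa^+$, and an element $X$ over $Y$ that is forced to be the least fixed point of $\Gamma_P$.

The sieve $\tv{\check s\in X}$ on $Y$ is small, and contains the inclusion of $Y\cap Q_s$. So it has the form $\langle e_s:E_s\to Y\rangle$, and there is a map $a_s:Y\cap Q_s\to E_s$ over $Y$. The fibre product of the maps $e_{s\xi}$, $\xi<\kappa$, forces $\check s\in\Gamma_P(X)$, so it too has a map $b_s$ to $E_s$ over $Y$. For each $t\in Y$, define points $\sigma_s(t)\in e_s^{-1}(t)$ by recursion on $r_t(s)$:
\[
\sigma_s(t)=\begin{cases}a_s(t)&\text{if }s\notin t,\\ b_s\big((\sigma_{s\xi}(t))_{\xi<\kappa}\big)&\text{if }s\in t.\end{cases}
\]
The two cases describe open subsets of $Y$. Moreover, a function from a space into a fibre product is continuous at a point as soon as its components are. So induction on $r_t(s)$, for fixed $t$, shows that every $\sigma_s$ is continuous at $t$. In particular, $\sigma_\varepsilon$ is a continuous section of $e_\varepsilon$.

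Let $\lambda$ bound the grading of $E_\varepsilon$, and let $Y'$ be the space $Y$ with grade $\lambda$ on all non-empty subsets. Then $\sigma_\varepsilon:Y'\to E_\varepsilon$ is a map of graded spaces. Hence $Y'\Vdash\check\varepsilon\in X$, along the map $Y'\to Y$ that is the identity on points. As $X$ is the least fixed point, $Y'\Vdash\check\varepsilon\in X_{\lambda+1}$. Now \eqref{member}, with $K=Y'$, gives $\lambda+1=w_{\lambda+1,\varepsilon}(Y)\le\lambda$, a contradiction.
\end{proof}

\section{Directed iterations}\label{iterations}

We return to constructive reasoning, and work in $\CZF^-$ in this section. On a $\bigvee$-semilattice, a monotone map $f$ can be iterated by the formula $x_\alpha=\bigvee_{\beta\in\alpha}f(x_\beta)$. On a dcpo this formula is not available: constructive ordinals need not be linearly ordered, and nothing ensures that the join is directed. We shall instead iterate maps, closing under finite composition at every stage.

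Let $D$ be a dcpo, and $(f_i)_{i\in I}$ a family of monotone maps $D\to D$, indexed by a set and given by a single formula. Put
\[
\Post=\{x\in D\mid(\forall i\in I)\ x\le f_i(x)\}.
\]
If a subset $U$ of $\Post$ has a join, that join is in $\Post$, since $u\le f_i(u)\le f_i(\bigvee U)$ for $u\in U$. The family is \emph{coherent} if every $f_i$ maps $\Post$ into itself. A single monotone map forms a coherent family. So do pairwise commuting maps, since $x\le f_i(x)$ then gives $f_k(x)\le f_kf_i(x)=f_if_k(x)$. So does any family of monotone maps that are \emph{inflationary}, i.e.\ satisfy $x\le f_i(x)$ for all $x$.

Fix a coherent family. For a set $\alpha$, let $\Sigma_\alpha$ be the set of finite sequences from the disjoint union $I+\alpha$.

\begin{lem}\label{iteration}
There is a class function $(\alpha,x)\mapsto F_\alpha(x)$ from $\mathrm V\times\Post$ to $\Post$ such that every $F_\alpha$ is monotone and inflationary, and
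\[
F_\alpha(x)=\bigvee\{g_s(x)\mid s\in\Sigma_\alpha\}
\]
is the join of a directed set. Here $g_\varepsilon=\mathrm{id}$, $g_{si}=f_i\circ g_s$ for $i\in I$, and $g_{s\beta}=F_\beta\circ g_s$ for $\beta\in\alpha$.
\end{lem}

\begin{proof}
As the $F_\beta$ are classes, we define their graph inductively. Consider a set $\alpha$, and a function $o:\Sigma_\alpha\to\Post$ with $o(si)=f_i(o(s))$ for all $s$ and $i$, whose range has a join $y$. To these data associate the rule with conclusion $(\alpha,o(\varepsilon),y)$ and set of premises
\[
\{(\beta,o(s),o(s\beta))\mid s\in\Sigma_\alpha,\ \beta\in\alpha\}.
\]
Let $G$ be the class defined by all these rules. We prove by Set Induction on $\alpha$ that $\{(x,y)\mid(\alpha,x,y)\in G\}$ is the graph of a map $F_\alpha$ with the stated properties.

Assume this for all $\beta\in\alpha$. Then the $g_s$, $s\in\Sigma_\alpha$, are defined by recursion on the length of $s$, and are monotone inflationary maps on $\Post$. Let $x\in\Post$. By Replacement, $s\mapsto g_s(x)$ is a set. By induction on length, it is the only function $o$ with $o(\varepsilon)=x$ and $o(si)=f_i(o(s))$ whose associated premises are all in $G$. Its range is inhabited. It is directed, because $g_{st}=g_t\circ g_s$ and
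\[
g_s(x)\le g_t(g_s(x)),\qquad g_t(x)\le g_t(g_s(x)).
\]
The first inequality holds as $g_t$ is inflationary, and the second as $g_s$ is inflationary and $g_t$ monotone. So the range has a join $y\in\Post$. By Theorem \ref{cid}, this is the unique $y$ with $(\alpha,x,y)\in G$. The resulting map $F_\alpha$ is monotone because the $g_s$ are, and inflationary because $g_\varepsilon=\mathrm{id}$.
\end{proof}

Call a subclass of $D$ \emph{closed} if it is closed under all the $f_i$ and under joins of directed subsets. Given $p\in\Post$, put $p_\alpha=F_\alpha(p)$.

\begin{prop}\label{iterates}
The iterates $p_\alpha$ have the following properties.
\begin{enumerate}
\item $p\le p_\alpha$. If $\beta\in\alpha$, then $p_\beta\le p_\alpha$, and $f_i(p_\beta)\le p_\alpha$ for all $i\in I$.
\item Every closed class containing $p$ contains every $p_\alpha$.
\item Let $a$ be a set, and $\phi(z,x)$ a formula that is upward closed in $x\in D$. If $(\forall z\in a)\exists\beta\,\phi(z,p_\beta)$, then $\exists\alpha(\forall z\in a)\,\phi(z,p_\alpha)$.
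\end{enumerate}
\end{prop}

\begin{proof}
For (1), use the sequences $\varepsilon$, $\beta$ and $\beta i$. For (2), let $M$ be closed. If every $F_\beta$ with $\beta\in\alpha$ maps $M\cap\Post$ into itself, then so does every $g_s$ with $s\in\Sigma_\alpha$, and hence so does $F_\alpha$. Conclude by Set Induction. For (3), Collection gives a set $\alpha$ with $(\forall z\in a)(\exists\beta\in\alpha)\,\phi(z,p_\beta)$, and (1) applies.
\end{proof}

\section{The fixed point theorem}\label{fixed}

Let $A$ be a set. A directed subset $U$ of a dcpo is \emph{$A$-directed} if, for every $a\in A$ and every set $R\subseteq a\times U$ with domain $a$, there is $v\in U$ such that
\[
(\forall z\in a)(\exists u\le v)\ (z,u)\in R.
\]
A monotone map is \emph{$A$-continuous} if it preserves the joins of $A$-directed subsets. It is \emph{accessible} if it is $A$-continuous for some set $A$. Enlarging $A$ weakens the condition of $A$-continuity, and for $A=\emptyset$ it is Scott continuity. In ZFC, accessibility means preservation of $\lambda$-directed joins for some regular cardinal $\lambda$.

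In an impredicative system, every monotone map on a dcpo $D$ that is a set is accessible, because a $\Pow(D)$-directed subset has a greatest element. So, like the hypotheses of Theorem \ref{curi}, accessibility is no restriction in the traditional setting.

\begin{thm}[$\CZF^-+\wREA$]\label{main}
Let $(f_i)_{i\in I}$ be a coherent family of accessible monotone maps on a dcpo $D$, and let $p\in\Post$. Then the $f_i$ have a least common fixed point $q$ above $p$. Moreover, $q$ belongs to every closed class containing $p$.
\end{thm}

\begin{proof}
By Collection and Union there is a single set $A$ such that every $f_i$ is $A$-continuous. We may assume $2=\{0,1\}\in A$. By wREA there is an inhabited set $\rho$ satisfying \eqref{regular} for all $a\in A$. By Replacement, $\beta\mapsto p_\beta$ restricts to a set function on $\rho$. Let $U$ be its range.

We claim that $U$ is $A$-directed. Let $a\in A$, and let $R\subseteq a\times U$ have domain $a$. Apply \eqref{regular} to the set $\{(z,\beta)\in a\times\rho\mid(z,p_\beta)\in R\}$. This gives $\gamma\in\rho$ with $(\forall z\in a)(\exists\beta\in\gamma)\,(z,p_\beta)\in R$. By Proposition \ref{iterates}(1), $v=p_\gamma$ is as required. The case $a=2$ shows that the inhabited set $U$ is directed, and the claim follows.

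Put $q=\bigvee U$. Then $p\le q$ and $q\in\Post$. Given $\beta\in\rho$, apply \eqref{regular} to $2\times\{\beta\}$ to find $\gamma\in\rho$ with $\beta\in\gamma$. Then $f_i(p_\beta)\le p_\gamma\le q$. By $A$-continuity,
\[
f_i(q)=\bigvee_{\beta\in\rho}f_i(p_\beta)\le q.
\]
So $q$ is a common fixed point. By Proposition \ref{iterates}(2), it belongs to every closed class containing $p$. If $z\ge p$ and $f_i(z)\le z$ for all $i$, then $\{x\in D\mid x\le z\}$ is such a class, whence $q\le z$.
\end{proof}

\begin{cor}[$\CZF^-+\wREA$]\label{pataraia}
Every accessible monotone map on a pointed dcpo $D$ has a least fixed point. More generally, the common fixed points of a coherent family of such maps form a pointed dcpo, which is a $\bigvee$-semilattice if $D$ is.
\end{cor}

\begin{proof}
For the least fixed point take $p=\bot$. If a set of common fixed points has a join $p$ in $D$, then $p\in\Post$. The least common fixed point above $p$ is the join of that set among the common fixed points.
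\end{proof}

\begin{rmk}
In these results wREA may be replaced by WS together with the axiom of multiple choice of \cite{BM14}. That axiom and Collection give a set $A'\ni\emptyset$ such that every surjection onto a member of $A$ remains surjective after precomposition with some function whose domain is in $A'$. Let $T$ be the W-type whose trees are the pairs $(a',g)$ with $a'\in A'$ and $g:a'\to T$. Put $|(a',g)|=\{|g(z)|\mid z\in a'\}$ and $\rho=\{|t|\mid t\in T\}$. Then \eqref{regular} holds for $a\in A$: consider the projection of $\{(z,t)\in a\times T\mid(z,|t|)\in R\}$ onto $a$. The proof of Theorem \ref{main} needs nothing more of the inhabited set $\rho$.
\end{rmk}

We now turn to the setting in which the axiom needed can be identified exactly. A \emph{presentation} of a dcpo $D$ consists of a set $B$, a map $e:D\to\Pow(B)$ with $x\le y\leftrightarrow e(x)\subseteq e(y)$, and a set $\Psi\subseteq B\times\Pow(B)$ such that
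\[
e\big(\textstyle\bigvee U\big)=\Psi\big[\bigcup_{u\in U}e(u)\big]\quad\text{for every directed subset }U.
\]
In particular $\Psi[e(x)]=e(x)$. A dcpo with a presentation is called \emph{set-presented}; note that $B$ is not required to lie in $D$. For example, any subclass of $\Pow(B)$ closed under directed unions is presented by the inclusion map and $\Psi=\{(b,\{b\})\mid b\in B\}$. This covers the partial functions between two sets, and the points of a formal topology.

A monotone map $f$ on a set-presented dcpo is \emph{bounded}, by a set $\Phi\subseteq B\times\Pow(B)$, if
\[
\Phi[e(x)]\subseteq e(f(x))\subseteq\Psi[\Phi[e(x)]]\quad\text{for all }x\in D.
\]

\begin{prop}\label{comparison}
\begin{enumerate}
\item \textup{(CZF)} In the situation of Theorem \ref{curi}, the $\bigvee$-semilattice is a set-presented dcpo, and $\Gamma_\Phi$ is bounded.
\item \textup{($\CZF^-$)} A bounded monotone map on a set-presented dcpo is accessible.
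\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $e(x)=\down x$ and $\Psi=\{(b,W)\mid b\in B,\ W\in C(b)\}$. Then $e(\bigvee Y)=\Psi[Y]$ for every $Y\in\Pow(B)$, so this is a presentation. Let $\alpha$ be a set as in the definition of a bounded abstract inductive definition. By Exponentiation, $L_0=\{\bigvee\ran g\mid(\exists z\in\alpha)\ g:z\to B\}$ is a set. It contains $a$ whenever $(b,a)\in\Phi$. So $\Phi$ is the union over $a\in L_0$ of the sets $\{b\mid(b,a)\in\Phi\}\times\{a\}$, and is a set. Put $\Phi'=\{(b,\down a)\mid(b,a)\in\Phi\}$. Then $\Gamma_\Phi(x)=\bigvee\Phi'[e(x)]$, so $\Phi'$ bounds $\Gamma_\Phi$.

(2) Let $\Phi$ bound $f$, let $A=\{W\mid\exists b\ (b,W)\in\Psi\cup\Phi\}$, and let $U$ be $A$-directed. Put $N=\bigcup_{u\in U}e(u)$ and $N'=\bigcup_{u\in U}e(f(u))$. If $W\in A$ and $W\subseteq N$, the relation $\{(b,u)\in W\times U\mid b\in e(u)\}$ yields $v\in U$ with $W\subseteq e(v)$. In the same way, $W\subseteq N'$ yields $v\in U$ with $W\subseteq e(f(v))$. It follows that $\Psi[N]\subseteq N$, $\Phi[N]\subseteq N'$ and $\Psi[N']\subseteq N'$. Hence $e(\bigvee U)=N$, and
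\[
e\big(f(\textstyle\bigvee U)\big)\subseteq\Psi[\Phi[N]]\subseteq N'\subseteq e\big(\bigvee_{u\in U}f(u)\big).
\]
The opposite inequality holds by monotonicity.
\end{proof}

Thus Theorem \ref{curi} is a special case of Corollary \ref{pataraia}. To weaken the axiom, we use a second way of stopping the iteration.

\begin{lem}[$\CZF^-$]\label{stopping}
Let $D$ be a dcpo with an order embedding $e:D\to\Pow(B)$, for a set $B$. Let $(f_i)_{i\in I}$ be a coherent family of monotone maps on $D$, and let $p\in\Post$. If the class $N=\{b\in B\mid\exists\alpha\ b\in e(p_\alpha)\}$ is a set, then the conclusions of Theorem \ref{main} hold.
\end{lem}

\begin{proof}
By Proposition \ref{iterates}(3), $N\subseteq e(p_\alpha)$ for some $\alpha$. So $q=p_\alpha$ is the greatest iterate, and $q\le f_i(q)\le p_{\{\alpha\}}\le q$. By Proposition \ref{iterates}(2), $q$ belongs to every closed class containing $p$. As before, this implies that it is the least common fixed point above $p$.
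\end{proof}

\begin{thm}[$\CZF^-$]\label{equivalence}
The following are equivalent, the last two being read as schemes.
\begin{enumerate}
\item SID.
\item The conclusions of Theorem \ref{main} hold for every coherent family of bounded monotone maps on a set-presented dcpo, and every $p\in\Post$.
\item Every bounded monotone map on a pointed set-presented dcpo has a fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let a family and $p$ be given as in (2). By Strong Collection there is a set $\mathcal F$ such that each $f_i$ is bounded by a member of $\mathcal F$, and each member of $\mathcal F$ bounds some $f_i$. Consider the set of rules
\[
\Theta=\Psi\cup\bigcup\mathcal F\cup\{(b,\emptyset)\mid b\in e(p)\}.
\]
By SID and Lemma \ref{stopping}, it suffices to prove $N=I(\Theta)$.

The class $\{x\in D\mid e(x)\subseteq I(\Theta)\}$ contains $p$. It is closed, by the definitions of presentation and of bounded map. So $N\subseteq I(\Theta)$, by Proposition \ref{iterates}(2). Conversely, let $(b,W)\in\Theta$ and $W\subseteq N$. By Proposition \ref{iterates}(3), $W\subseteq e(p_\alpha)$ for some $\alpha$. If $(b,W)\in\Psi$, then $b\in e(p_\alpha)$. If $(b,W)\in\bigcup\mathcal F$, then $b\in e(f_i(p_\alpha))\subseteq e(p_{\{\alpha\}})$ for some $i$. In the remaining case, $b\in e(p)\subseteq e(p_\alpha)$. Thus $\Theta[N]\subseteq N$, and $I(\Theta)\subseteq N$. This proves (2).

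Clearly (2) implies (3). Assume (3), and let $\Phi$ be a set of rules. Take a set $B$ with $\Phi\subseteq B\times\Pow(B)$. The class $D$ of subsets of $I(\Phi)$ is a subclass of $\Pow(B)$ closed under unions, so it is a pointed set-presented dcpo. By Restricted Separation, $X\mapsto\Phi[X]$ is a map $D\to D$, and it is monotone and bounded by $\Phi$. If $X\in D$ is a fixed point, then $I(\Phi)\subseteq X\subseteq I(\Phi)$. So $I(\Phi)$ is a set.
\end{proof}

By Proposition \ref{comparison}(1) and Theorem \ref{underivable}, none of the three statements is provable in CZF + WS + fREA + RDC, if ZFC is consistent.

With full Separation, the hypothesis of Lemma \ref{stopping} always holds, and no condition on the map remains.

\begin{cor}[$\CZF^-+\Sep$]\label{separation}
Let $D$ be a pointed dcpo that has an order embedding into $\Pow(B)$ for some set $B$. Then every monotone map on $D$ has a least fixed point.
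\end{cor}

For set-generated $\bigvee$-semilattices, this is the version of Tarski's theorem proved in $\CZF^-+\Sep$ in \cite{Cu15}. For dcpo's that are sets it is Pataraia's theorem, obtained without powersets or Exponentiation.

\section{Concluding remarks}

Some hypothesis on the map is indispensable in Theorem \ref{main}: in ZFC, the successor map on the ordinals is monotone and has no fixed point. We make no claim about arbitrary monotone maps in predicative systems. For the strength of the corresponding principle on the lattices $\Pow(B)$, see Rathjen \cite{Ra}. Nor should one expect to pass from directed sets to chains, since Bauer \cite{Ba} found, in the effective topos, a monotone map on a chain-complete lattice with no fixed point.

The difference between the axioms used in Theorems \ref{main} and \ref{equivalence} is a real one. ZF proves SID. On the other hand, Gitik \cite{Gi} constructed, from a proper class of strongly compact cardinals, a model of ZF in which every limit ordinal has cofinality $\omega$. There, every $\{\omega\}$-directed set of ordinals has a greatest element. So the successor map is accessible, and the conclusion of Theorem \ref{main} fails.

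Finally, Theorem \ref{underivable} suggests that the quotient inductive type used in \cite{Ray} cannot be replaced by W-types and ordinary quotients. We have interpreted set theory only, and have not treated type-theoretic universes, so that statement is not proved here.

\end{document}
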